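\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}

\title[Vortex rings with sign-changing vorticity]{Steady vortex rings for 3-D incompressible Euler flows with sign-changing vorticity and arbitrary speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We desingularize a circular vortex filament of radius $r_*$ by steady vortex rings with a prescribed Bernoulli function $B$ and a prescribed swirl function $H$. No sign, monotonicity or Ambrosetti--Rabinowitz condition is imposed. Under a weak growth condition, the rings exist if and only if $H^2/2-r_*^2B$ is positive at some point. Without any growth condition, we determine the admissible circulations, up to one endpoint, when the vorticity function is locally Lipschitz. We also show that strong swirl produces thin rings at every speed below the Kelvin--Hicks speed, including rings at rest and rings that move backwards. The construction is based on topological degree.
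\end{abstract}

\maketitle

\section{Introduction and Main results}

We consider axisymmetric solutions of the steady Euler equations in $\R^3$,
\begin{equation}\label{euler}
(\mathbf v\cdot\nabla)\mathbf v=-\nabla P,\qquad \nabla\cdot\mathbf v=0 .
\end{equation}
In cylindrical coordinates the velocity has the form
\begin{equation}\label{vel}
\mathbf v=\frac1r\left(-\partial_z\psi\,\mathbf e_r+\xi\,\mathbf e_\theta+\partial_r\psi\,\mathbf e_z\right),
\end{equation}
where $\psi$ is the Stokes stream function and $\xi/r$ is the swirl velocity. The azimuthal vorticity divided by $r$ is
\[
\zeta=\mathcal L\psi:=-\frac1r\partial_r\Big(\frac1r\partial_r\psi\Big)-\frac1{r^2}\partial_z^2\psi .
\]
Let $\ep>0$. If $\xi=\ep^{-1}H(\psi)$ and $P+|\mathbf v|^2/2=\ep^{-2}B(\psi)$, then \eqref{euler} reduces to the Bragg--Hawthorne (or Grad--Shafranov) equation
\begin{equation}\label{BH}
\mathcal L\psi=\frac1{\ep^2}\Big(g(\psi)+\frac{f(\psi)}{r^2}\Big),\qquad g=-B',\quad f=HH' .
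\end{equation}
The desingularization problem asks for solutions of \eqref{BH} whose vorticity concentrates on a circle as $\ep\to0^+$. Throughout the paper, $L=\log(1/\ep)$.

In the non-swirling case, Fraenkel \cite{Fr} constructed thin rings by perturbing a given radial core, and Fraenkel and Berger \cite{FB} developed a global variational theory. Desingularization was proved for a step function $g$ by Friedman and Turkington \cite{FT}, for powers by de Valeriola and Van Schaftingen \cite{DV}, and for a wide class of monotone functions by Cao, Wan, Wang and Zhan \cite{CWWZ}. Uniqueness and stability of thin rings are studied in \cite{CLQZZ,CQYZZ}. Abe and Woo \cite{AW} recently derived the Kelvin--Hicks formula from an energy--Casimir principle.

In the swirling case, particular pairs $(f,g)$ were treated by Turkington \cite{Tu}, Tadie \cite{Ta}, Cao, Wan and Zhan \cite{CWZ} and Abe \cite{Abe}. Radu and Stevenson \cite{RS} constructed swirling rings close to the Hill--Norbury family. The most general desingularization theorem known to us is the main theorem of Cao and Zhan \cite{CZ}. It gives thin rings of circulation $\kappa>0$ and speed $WL$, $W>0$, near the circle of radius $r_*=\kappa/(4\pi W)$, under four assumptions:
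\begin{itemize}
\item[$(a1)$] $f$ and $g$ are nonnegative, nondecreasing and continuous, except that $g$ may jump at $0$;
\item[$(a2)$] $g+f/r^2$ vanishes on $(-\infty,0]$ and is strictly increasing on $[0,\infty)$;
\item[$(a3)$] $g+f/r^2$ satisfies a condition of Ambrosetti--Rabinowitz type;
\item[$(a4)$] $g(t)+f(t)/r^2=o(e^{\tau t})$ as $t\to+\infty$, for every $\tau>0$.
\end{itemize}
The proof uses a dual variational principle, for which monotonicity is essential.

Our purpose is to replace $(a1)$--$(a3)$ by a condition that is also necessary. We always assume the following.
\begin{itemize}
\item[$(h1)$] $B$ and $H$ are continuous on $\R$ and vanish on $(-\infty,0]$, and $B,H^2\in C^1[0,\infty)$.
\end{itemize}
We put $g=-B'$ and $f=(H^2/2)'$ on $(0,\infty)$, and $f=g=0$ on $(-\infty,0]$. Set
\[
F_r=r^2g+f,\qquad G_r=\tfrac12H^2-r^2B,\qquad F=F_{r_*},\qquad G=G_{r_*}.
\]
Thus $G(t)=\int_0^tF$. The other two conditions are:
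\begin{itemize}
\item[$(h2)$] $G(t)>0$ for some $t>0$;
\item[$(h3)$] $\liminf_{t\to+\infty}e^{-\tau t}G(t)\le0$ for every $\tau>0$.
\end{itemize}

\begin{remark}
\begin{itemize}
\item[1)] After normalizing $B(0)=H(0)=0$, conditions $(a1)$, $(a2)$ and $(a4)$ imply $(h1)$--$(h3)$.
\item[2)] The functions $f$ and $g$ may oscillate, change sign and jump at $0$ in either direction. One example is $g(t)=t-1$ for $t>0$ with $f=0$, where the vorticity is negative at the edge of the core. Another is the Beltrami case $B=0$, with any $H\not\equiv0$ of subexponential growth, such as $H(t)=\sin t_+$.
\item[3)] Condition $(h2)$ has the same form as the condition of Berestycki and Lions \cite{BL} for scalar field equations.
\end{itemize}
\end{remark}

To state the results we fix some notation. Let $\Pi=\{(r,z)\mid r>0\}$ and $d\nu=r\,drdz$. Let $\K$ be the inverse of $\mathcal L$, given by the Green's function recalled in Section 2. The open disc of radius $\rho$ and center $y$ is $D_\rho(y)$, and $D_\rho=D_\rho(0)$.

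\begin{definition}\label{ring}
A \emph{vortex ring} with circulation $\kappa$ and speed $V\in\R$ consists of an open set $\Omega\Subset\Pi$, called the core, and a function
\[
\psi=\K\zeta-\tfrac12Vr^2-\mu,\qquad \mu\in\R,
\]
such that $\psi>0$ in $\Omega$, $\psi=0$ on $\partial\Omega$, and
\[
\zeta=\ep^{-2}\big(g(\psi)+r^{-2}f(\psi)\big)\chi_\Omega,\qquad \int_\Pi\zeta\,d\nu=\kappa .
\]
A family or sequence of rings with $\ep\to0^+$ is \emph{thin} if $|\zeta^\ep|\le C\ep^{-2}$ and $\Omega^\ep\subset D_{C\ep}((R^\ep,0))$, where $R^\ep$ tends to a positive limit.
\end{definition}

With $\xi=\ep^{-1}H(\psi)\chi_\Omega$ and $P=\ep^{-2}B(\psi)\chi_\Omega-|\mathbf v|^2/2$, the field \eqref{vel} is a continuous weak solution of \eqref{euler}, irrotational outside the core. The cores of thin rings are described by the planar problem
\begin{equation}\label{planar}
-\Delta U=F(U)\ \text{ in }\R^2,\qquad U(y)=-\frac m{2\pi}\log|y|+O(1)\ \text{ as }|y|\to\infty .
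\end{equation}
We call a solution $U\in C^1(\R^2)$ of \eqref{planar} with $m>0$ a \emph{profile of mass $m$}.

Our main result is the following.

\begin{theorem}\label{thm1}
Let $\kappa>0$, $W>0$ and $r_*=\kappa/(4\pi W)$. Assume $(h1)$ and $(h3)$. If $(h2)$ fails, there is no thin sequence of rings with circulation $\kappa$ and speed $WL$. If $(h2)$ holds, then for every sufficiently small $\ep$ there is a ring with circulation $\kappa$ and speed $WL$, with the following properties.
\begin{itemize}
\item[(i)] $\Omega^\ep=\{\psi^\ep>0\}$. The function $\psi^\ep$ is even in $z$, lies in $W^{2,p}_{\rm loc}(\Pi)$ for all $p<\infty$, and solves \eqref{BH} a.e.\ in $\Pi$. Moreover, $\psi^\ep\le C$, $|\xi^\ep|\le C/\ep$ and $|\zeta^\ep|\le C/\ep^2$.
\item[(ii)] The core is bounded by a $C^1$ Jordan curve, $D_{c\ep}((R^\ep,0))\subset\Omega^\ep\subset D_{C\ep}((R^\ep,0))$, and
\[
R^\ep=r_*+O(1/L),\qquad \mu^\ep=\frac{3\kappa^2}{32\pi^2W}L+O(1).
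\]
\item[(iii)] Every sequence $\ep\to0^+$ has a subsequence along which $\psi^\ep(R^\ep+\ep y_1,\ep y_2)$ converges in $C^1_{\rm loc}(\R^2)$ to a profile $U$ of mass $m=\kappa r_*$. The set $\{U>0\}$ is a disc. If $\rho_0$ is its radius, then
\begin{equation}\label{KS}
WL=\frac{\kappa}{4\pi R^\ep}\Big[\log\frac{8R^\ep}{\ep\rho_0}-\frac12+\frac{2\pi}{m^2}\int_{\{U>0\}}\big(|\nabla U|^2-2H(U)^2\big)dy+o(1)\Big].
\end{equation}
\item[(iv)] $\mathbf v^\ep$ is smooth near the axis, and $\mathbf v^\ep=-WL\,\mathbf e_z+O(|x|^{-3})$ at infinity.
\item[(v)] If $f$ and $g$ are nondecreasing on $\R$, then $\partial_z\psi^\ep<0$ for $r,z>0$.
\end{itemize}
\end{theorem}

Condition $(h3)$ cannot simply be deleted. If $F(t)=e^t$ for $t>0$, identity \eqref{poh} below shows that every profile has mass less than $8\pi$. The next theorem makes no assumption on growth.

\begin{theorem}\label{thm2}
Fix $r_*>0$ and assume $(h1)$. Suppose that $F(t)=O(|t-t_0|)$ near each zero $t_0>0$ of $F$. Let $M\in[0,\infty]$ be the supremum of the masses of all profiles, with $M=0$ if there are none. Let $\kappa>0$ and $W=\kappa/(4\pi r_*)$.
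\begin{itemize}
\item[(i)] If $\kappa r_*<M$, rings with properties (i)--(v) of Theorem \ref{thm1} exist for all small $\ep$.
\item[(ii)] If $\kappa r_*>M$, there is no thin sequence of rings with circulation $\kappa$ and speed $WL$.
\item[(iii)] If $F(t)\le0<G(t)$ for some $t$, then $M=\infty$.
\end{itemize}
\end{theorem}

The assumption on the zeros holds if $F$ is positive, or locally Lipschitz, on $(0,\infty)$. Without it the theorem is false; see Proposition \ref{example}.

Since the sign of $g$ is now free, we can strengthen the swirl without changing $F$. For $\sigma\ge0$ put
\begin{equation}\label{sigma}
H_\sigma=\sqrt\sigma\,H,\qquad B_\sigma=B+\frac{\sigma-1}{2r_*^2}H^2 .
\end{equation}

\begin{theorem}\label{thm3}
Let $\kappa,r_*>0$ and assume $(h1)$--$(h3)$. Suppose that $H$ does not vanish identically on any interval $(0,\delta)$. Let $V_\ep$ be real numbers such that
\[
\Theta_\ep:=\frac{\kappa L}{4\pi r_*}-V_\ep\to+\infty,\qquad \ep\Theta_\ep\to0 .
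\]
Then for all small $\ep$ there is $\sigma\in[c\Theta_\ep,C\Theta_\ep]$ such that the pair $(B_\sigma,H_\sigma)$ has a ring with circulation $\kappa$ and speed exactly $V_\ep$. These rings are thin, with $R^\ep=r_*$.

Conversely, the speeds of any thin family with circulation $\kappa$ satisfy $V\le\kappa L/(4\pi R^\ep)+C$, even if the pair $(B,H)$ depends arbitrarily on $\ep$. Hence the circle of radius $r_*$ is the limit of thin rings with circulation $\kappa$ and speed $WL$, for suitable pairs, if and only if
\[
-\infty<W\le\frac\kappa{4\pi r_*}.
\]
\end{theorem}

\begin{remark}
We compare these results with earlier work.
\begin{itemize}
\item Theorem \ref{thm1} contains the theorem of \cite{CZ}. Formula \eqref{KS} is the speed law found by formal arguments by Saffman \cite{Sa} and by Widnall, Bliss and Zalay \cite{WBZ}. Without swirl it goes back to Fraenkel \cite{Fr}.
\item If $g\ge0$, as in \cite{CZ}, then \eqref{poh} gives $4\pi m^{-2}\int H(U)^2\le1$. So the swirl can lower the bracket in \eqref{KS} by at most $1$ through its own term. In Theorem \ref{thm3} it can cancel the logarithm.
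\item The choice $V_\ep=0$ gives a steady flow of finite energy, with compactly supported vorticity and nonzero circulation. It is smooth if $B,H\in C^\infty(\R)$. The compactly supported flows of Gavrilov \cite{Ga} have zero circulation.
\item We do not decide the endpoint $\kappa r_*=M$ in Theorem \ref{thm2}, and we prove nothing about uniqueness or stability.
\end{itemize}
\end{remark}

Like Fraenkel \cite{Fr}, we start from the planar problem. Here, however, the profiles may be degenerate, non-isolated or nonradial, and $F$ cannot be differentiated. We therefore show that a suitable set of profiles has odd Leray--Schauder degree. (Degree theory was applied to vortex rings, in a different regime, by Amick and Turner \cite{AT}.) The degree is computed by overshooting and undershooting, in the spirit of \cite{BLP}, but we shoot inwards from the edge of the core, so that the mass stays fixed. The shape of the profiles is controlled by Brock's local symmetry theorem \cite{Br2}, which has been applied to planar Euler flows in \cite{DER,FWZ,Ru}. Finally, an exact virial identity lets us prescribe the speed.

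\section{Vortex Rings in $\R^3$ and Proofs of Theorems \ref{thm1}--\ref{thm3}}

We divide the proofs into a series of lemmas. For $x=(r,z)$ and $x'=(r',z')$, the Green's function of $\mathcal L$ with respect to $\nu$ is
\[
K(x,x')=\frac{\sqrt{rr'}}{2\pi}\,k\Big(\frac{|x-x'|^2}{rr'}\Big),\qquad k(s)=\int_0^\pi\frac{\cos\theta\,d\theta}{\sqrt{s+2-2\cos\theta}},
\]
and $\K\zeta=\int K(\cdot,x')\zeta(x')\,d\nu(x')$. Equivalently, $r^{-2}\K\zeta$ is the Newtonian potential of $\zeta$ in $\R^5$, where $r$ is the radial variable of $\R^4$; see \cite{Ni}. Given $R>0$, we use the variables
\begin{equation}\label{scale}
x=(R+\ep y_1,\ep y_2),\quad u(y)=\psi(x),\quad \omega(y)=\ep^2r^2\zeta(x),\quad \N_\ep\omega(y)=\K\zeta(x).
\end{equation}
Then $\zeta\,d\nu=r^{-1}\omega\,dy$, and $\omega=F_r(u)$ in the core of a ring. We also write
\[
\N\omega(y)=\frac1{2\pi}\int\log\frac1{|y-y'|}\,\omega(y')\,dy' .
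\]

\begin{lemma}\label{kernel}
Let $D$ be a fixed disc and let $R$ stay in a compact subset of $(0,\infty)$. For $\omega\in L^\infty(D)$, extended by zero,
\[
\N_\ep\omega=\N\omega+\frac1{2\pi}\Big(\log\frac{8R}\ep-2\Big)\int\omega\,dy+O(\ep L\|\omega\|_\infty)\quad\text{in }C^1(\overline D).
\]
\end{lemma}

\begin{proof}
As $s\to0$ we have $k(s)=\log(8/\sqrt s)-2+O(s\log\frac1s)$ and $k'(s)=-\frac1{2s}+O(\log\frac1s)$; see \cite[Section 2]{FS}. The kernel of $\N_\ep$ is $K/r'$, and $\sqrt{r/r'}=1+O(\ep|y-y'|)$. Hence
\[
\frac{2\pi K}{r'}=\log\frac1{|y-y'|}+\log\frac{8R}\ep-2+E,\qquad |E|+|\nabla_yE|\le C\ep\big(L+\big|\log|y-y'|\big|\big).
\]
Integration in $y'$ gives the result.
\end{proof}

\subsection{Limiting problem}
In this subsection and the next, $F$ is any function that vanishes on $(-\infty,0]$, is continuous on $(0,\infty)$ and has a finite limit at $0^+$. We put $G(t)=\int_0^tF$.

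Let $u$ be a profile of mass $m$. Then $\omega=F(u)$ is bounded with compact support, $\int\omega=m$, and $u-\N\omega$ is constant by Liouville's theorem. Symmetrizing the double integral gives $\int\omega\,y\cdot\nabla\N\omega=-m^2/(4\pi)$. On the other hand, $\int\omega\,y\cdot\nabla u=-2\int G(u)$. This proves the Pohozaev identity
\begin{equation}\label{poh}
\int_{\R^2}G(u)\,dy=\frac{m^2}{8\pi}.
\end{equation}
So profiles exist only if $(h2)$ holds. We assume $(h2)$ until the end of Subsection 2.2, and set
\[
t_*=\inf\{t\mid G(t)>0\}.
\]

The following description of profiles is proved in the Appendix.

\begin{lemma}\label{structure}
Let $u$ be a profile of mass $m$. After a translation, there are $0\le\rho_-<\rho_0$ such that $u=U(|y|)$ for $|y|\ge\rho_-$, where
\[
U(\rho)=\frac m{2\pi}\log\frac{\rho_0}\rho\ \text{ for }\rho\ge\rho_0,\qquad U'<0\ \text{ on }(\rho_-,\infty),\qquad U'(\rho_-)=0 .
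\]
If $\rho_->0$, then $u\ge U(\rho_-)$ in $D_{\rho_-}$ and $F(U(\rho_-))=0$.
\end{lemma}

We call $\rho_0$ the \emph{radius} of $u$ and $\max u$ its \emph{height}. The profile is \emph{centered} if no translation is needed. By the expansion of $\N\omega$ at infinity, this is equivalent to $\int y\,\omega=0$, and then $u=\N\omega+\frac m{2\pi}\log\rho_0$.

For a radial solution $U$, put $\beta=-\rho U'$, $e=\frac12U'^2+G(U)$ and $Q=\rho^2e$. Then
\begin{equation}\label{ode}
\beta'=\rho F(U),\qquad e'=-U'^2/\rho,\qquad Q'=2\rho\,G(U).
\end{equation}
In Lemma \ref{structure} we have $G(U(\rho_-))=e(\rho_-)>e(\rho_0)>0$, so $U(\rho_-)>t_*$. It follows that
\begin{equation}\label{radial}
\text{if $F\ge0$ on $(t_*,\infty)$, every centered profile is radially nonincreasing.}
\end{equation}
Indeed, $u$ is then superharmonic in $D_{\rho_-}$ with zero normal derivative, hence constant there.

The \emph{orbit} of mass $m$ and radius $\rho_0$ is the radial solution that equals $\frac m{2\pi}\log(\rho_0/\rho)$ for $\rho\ge\rho_0$, continued to the left as long as $U'<0$. It is unique. To see this, take $t=U$ as the independent variable. Then
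\begin{equation}\label{level}
\frac{d\rho}{dt}=-\frac1{\sqrt{2(e-G(t))}},\qquad \frac{de}{dt}=\frac{\sqrt{2(e-G(t))}}\rho,
\end{equation}
and this system is locally Lipschitz in $(\rho,e)$. We say that the orbit \emph{turns at level $t$} if it ends at some $\rho_->0$ with $U'(\rho_-)=0$, $U(\rho_-)=t$ and $F(t)>0$. In that case, by Lemma \ref{structure}, no profile of mass $m$ has radius $\rho_0$.

The next lemma provides an undershoot, however wildly $F$ oscillates. The functional in its proof is modeled on the mean field functional \cite{CLMP}.

\begin{lemma}\label{turn}
For every $m>0$ and $A>t_*$, some orbit of mass $m$ turns at a level below $A$.
\end{lemma}

\begin{proof}
For $t\in(t_*,A)$, let $j(t)$ be the infimum of
\[
\frac12\int_{D_1}|\nabla v|^2-\frac{m^2}{8\pi}\log\int_{D_1}G(v)
\]
over all $v\in W^{1,2}_0(D_1)$ with $0\le v\le t$ and $\int G(v)>0$. This class is nonempty, and $G$ is bounded on $[0,t]$. By the direct method and Schwarz symmetrization, there is a radially nonincreasing minimizer $v$. The function $j$ is nonincreasing, and it is right continuous by weak lower semicontinuity. Also $j(t)\to+\infty$ as $t\downarrow t_*$, because $\max_{[0,t]}G\to0$.

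Put $\lambda=m^2/(8\pi\int G(v))$ and $q=\rho^2(\frac12v'^2+\lambda G(v))$. The variations $v(\rho+s\chi(\rho))$ with $\chi\in C_c^\infty(0,1)$ respect the constraints. They give $q'=2\lambda\rho\,G(v)$ in the sense of distributions. So $q$ is $C^1$, and $v'$ is continuous on $(0,1]$. Since $v$ has finite energy, $q(0^+)=0$, and therefore
\begin{equation}\label{qq}
q(\rho)=\frac\lambda\pi\int_{D_\rho}G(v).
\end{equation}
At $\rho=1$ this gives $v'(1)=-m/(2\pi)$. Let $(\rho_-,1]$ be the maximal interval on which $v'<0$. Differentiating $q$ there, we find $-\Delta v=\lambda F(v)$. Thus $v(\rho/\sqrt\lambda)$, on the corresponding interval, is the orbit of mass $m$ and radius $\sqrt\lambda$.

If $\rho_->0$, then \eqref{qq} gives $\int_{D_{\rho_-}}G(v)=\pi\rho_-^2G(v(\rho_-))$. Replacing $v$ by the constant $v(\rho_-)$ in $D_{\rho_-}$ does not change $\int G(v)$. By minimality, $v$ is constant in $D_{\rho_-}$. The first equation in \eqref{ode} shows that $F(\max v)\ge0$.

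Suppose that no orbit turns below $A$. Then either $\rho_-=0$ or $F(\max v)=0$. Consequently $\{v=t\}$ is a null set or $F(t)=0$. In both cases
\[
\int_{D_1}\big|G(v)-G(\min\{v,t-h\})\big|=o(h)\quad\text{as }h\downarrow0 .
\]
Testing with $\min\{v,t-h\}$ gives $j(t)\le j(t-h)\le j(t)+o(h)$. Hence $j$ is continuous on $(t_*,A)$, with left derivative zero at every point, and so it is constant. This contradicts $j(t_*^+)=+\infty$.
\end{proof}

\subsection{Topological degree}
Fix $m>0$. Given a disc $D$ centered at the origin, let $X$ be the space of functions in $C^1(\overline D)$ that are even in $y_2$. Let $\mathcal Ph=h(0)+\partial_1h(0)y_1$. With $\omega=F(u)\chi_D$, define
\begin{equation}\label{T}
Tu=\N\omega+\mathcal P(u-\N\omega)+\Big(\int\omega-m\Big)+y_1\int y_1'\,\omega(y')\,dy'.
\end{equation}
Applying $\mathcal P$ and $I-\mathcal P$, we see that $u=Tu$ if and only if
\begin{equation}\label{fixed}
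u=\N\omega-c-by_1\ \text{ for some }b,c\in\R,\qquad \int\omega=m,\qquad\int y_1\omega=0 .
\end{equation}
We shall work in bounded open sets $\OO\subset X$ for which there is $\eta>0$ such that
\begin{equation}\label{eta}
u(0)\ge\eta,\quad u\le-\eta\ \text{on }\partial D,\quad y\cdot\nabla u\le-\eta\ \text{on }\{|u|\le\eta\},\qquad\text{for all }u\in\overline\OO .
\end{equation}
Such a function crosses $[-\eta,\eta]$ exactly once along each ray. Hence $\{u>0\}$ is star-shaped with $C^1$ boundary, and $\{|u|\le\delta\}$ has area $O(\delta)$, uniformly on $\overline\OO$. In particular $u\mapsto F(u)$ is continuous from $\overline\OO$ to $L^4(D)$, and $T$ is continuous and compact on $\overline\OO$.

A fixed point $u\in\overline\OO$ is a centered profile. Indeed, \eqref{fixed} gives
\[
0=\int\partial_1G(u)=\int\omega\,\partial_1u=-bm,
\]
so $b=0$. The extension $\N\omega-c$ of $u$ is negative outside $D$ by the maximum principle.

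\begin{definition}
The mass $m$ is \emph{essential} if there are $D$ and $\OO$ satisfying \eqref{eta} such that $T$ has no fixed point on $\partial\OO$ and the Leray--Schauder degree $\deg(I-T,\OO,0)$ is odd.
\end{definition}

We compute the degree by approximation. Choose $F_n\in C_c^\infty(0,\infty)$ converging to $F$ locally uniformly on $(0,\infty)$, with $|F_n|\le\sup_{[0,t+1]}|F|$ on $[0,t]$ for every $t$. By Lemma \ref{structure} and uniqueness for ordinary differential equations, a centered $F_n$-profile is radial and strictly decreasing. It is determined by its height $a$, and $F_n(a)>0$. We denote it by $U_{n,a}$. The heights form an open set, on which the mass $\mm_n(a)$ is smooth. By Sard's theorem we can choose regular values $m_n$ of $\mm_n$ with $m_n\to m$.

Limits will be identified by the following observation. Suppose that $u_n\to u$ locally uniformly, and that $-\Delta u_n=F_n(u_n)$ or $-\Delta u_n=F(u_n)$. Then $u\in W^{2,p}_{\rm loc}$ and $-\Delta u=F(u)$ a.e. This is clear on $\{u\neq0\}$, while $\Delta u=0$ a.e.\ on any level set of $u$.

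\begin{lemma}\label{window}
Let $\mathcal W=[\rho_1,\rho_2]\times[a_1,a_2]$ with $\rho_1>0$. Suppose that no profile of mass $m$ has its pair (radius, height) on $\partial\mathcal W$. Suppose that, for all large $n$, the number of centered $F_n$-profiles of mass $m_n$ with this pair in $\mathcal W$ is odd. Then $m$ is essential, and some profile of mass $m$ has its pair in $\mathcal W$.
\end{lemma}

\begin{proof}
Let $D=D_{\rho_2+1}$. Let $\mathcal S\subset X$ be the set of centered profiles of mass $m$ that are even in $y_2$ and have their pair in $\mathcal W$. Let $\mathcal S_n$ be the corresponding set for $(F_n,m_n)$. By elliptic estimates and the observation above, $\mathcal S$ is compact, and every sequence $u_n\in\mathcal S_n$ has a subsequence converging to a point of $\mathcal S$. In particular $\mathcal S\neq\emptyset$.

Let $\OO$ be a small neighborhood of $\mathcal S$. Since $y\cdot\nabla u=-m/(2\pi)$ on the zero set of each $u\in\mathcal S$, we may assume \eqref{eta}. We may also assume that every $u\in\overline\OO$ has its maximum in $(a_1,a_2)$, is positive on $\overline D_{\rho_1}$, and is negative outside $D_{\rho_2}$. Then the fixed points of $T$ in $\overline\OO$ lie in $\mathcal S\subset\OO$. Let $T_n$ be the map \eqref{T} for $(F_n,m_n)$. For large $n$ its fixed points in $\overline\OO$ are exactly the points of $\mathcal S_n$. Also $T_n\to T$ uniformly on $\overline\OO$, so the two degrees agree. It remains to show that each $U=U_{n,a}\in\mathcal S_n$ is a nondegenerate fixed point, since its index is then $\pm1$.

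Let $\phi=T_n'(U)\phi$. As in \eqref{fixed},
\[
\phi=\N(F_n'(U)\phi)-c-by_1,\qquad \int F_n'(U)\phi=\int y_1F_n'(U)\phi=0 .
\]
Extend $\phi$ to $\R^2$ by this formula and write $\phi=\sum_{k\ge0}\phi_k(\rho)\cos k\theta$. Each term solves the linearized equation and is regular at the origin. So $\phi_0$ is a multiple of $\partial_aU_{n,a}$. It vanishes because $\int F_n'(U)\partial_aU_{n,a}=\mm_n'(a)\ne0$. Similarly $\phi_1\cos\theta$ is a multiple of $\partial_1U$, and it vanishes because $\int y_1F_n'(U)\partial_1U=-m_n\neq0$. For $k\ge2$, the function $w=\phi_k/U'$ satisfies
\[
(\rho U'^2w')'=(k^2-1)U'^2w/\rho .
\]
It is $O(\rho^{k-1})$ at the origin and a multiple of $\rho^{1-k}$ for large $\rho$. Multiplying by $w$ and integrating, we get $w=0$.
\end{proof}

We call $A$ a \emph{barrier} for $(m,\rho_2)$ if, for every $\rho_0\le\rho_2$, the problem
\begin{equation}\label{bar}
-\Delta u=F(u)\chi_{\{u<A\}},\qquad\max u=A,\qquad u=\frac m{2\pi}\log\frac{\rho_0}{|y|}\ \text{ for }|y|\ge\rho_0
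\end{equation}
has no $C^1$ solution that is a profile or is radially nonincreasing. Note that a centered profile of mass $m$, radius $\rho_0$ and height $A$ solves \eqref{bar}.

\begin{lemma}\label{parity}
Suppose that the orbit of mass $m$ and radius $\rho_2$ turns below $A$, and that $A$ is a barrier for $(m,\rho_2)$. Then $m$ is essential, and there is a profile of mass $m$ and height less than $A$.
\end{lemma}

\begin{proof}
Choose $\rho_1<\rho_2$ with $\pi\rho_1^2\sup_{[0,A+1]}|F|<m/2$, and let $\mathcal W=[\rho_1,\rho_2]\times[0,A]$. No profile of mass $m$ has its pair on $\partial\mathcal W$. By Lemma \ref{window}, we only have to count the $F_n$-profiles.

Let $n$ be large, and consider the $F_n$-orbits of mass $m_n$ and radius $\rho_0\in[\rho_1,\rho_2]$. None of them turns at level $A$ or is a profile of height $A$. Otherwise we could extend them inwards by the constant $A$ and let $n\to\infty$, obtaining a radially nonincreasing solution of \eqref{bar}. Since $F_n$ is smooth, an orbit that ends at a positive radius must turn there. An orbit that stays bounded down to $\rho=0$ is a profile. So each $\rho_0$ is of exactly one of three types:
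\begin{itemize}
\item[(O)] the orbit crosses the level $A$;
\item[(T)] the orbit turns below $A$;
\item[(P)] the orbit is a profile of height less than $A$.
\end{itemize}
Types (O) and (T) are open conditions. The point $\rho_1$ is of type (O), since $\beta\ge(m_n-m/2)/(2\pi)>0$ as long as $U\le A$. The point $\rho_2$ is of type (T). Indeed, by compactness and uniqueness for \eqref{level}, the $F_n$-orbits converge in $C^1$ to the $F$-orbit on compact intervals to the right of its turning point, and $\beta'=\rho F(U)>0$ at that point.

We claim that each point $\rho_0^*$ of type (P) has type (O) on one side and type (T) on the other. It then follows that the number of such points is odd, which proves the lemma.

Continue the solutions to all $\rho>0$, and let $\Upsilon(\rho_0)=\lim_{\rho\to0}\beta$. Then
\begin{equation}\label{ups}
\beta(\rho)=\Upsilon+\int_0^\rho sF_n(U)\,ds .
\end{equation}
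The function $\phi=\partial U/\partial\rho_0$ solves $(\rho\phi')'=-\rho F_n'(U)\phi$ and equals $m_n/(2\pi\rho_0)$ for $\rho\ge\rho_0$. By Gronwall's inequality, $|\phi|\le C(1+|\log\rho|)$. Hence $\Upsilon$ is $C^1$, with $\Upsilon'=-\lim_{\rho\to0}\rho\phi'$. At $\rho_0^*$ we have $\Upsilon=0$, and the orbit is $U^*=U_{n,a}$ for some $a<A$. If also $\Upsilon'=0$, then $\phi$ is regular at the origin, so it is a nonzero multiple of $\partial_aU_{n,a}$. Since $\phi$ is constant for large $\rho$, this gives $\mm_n'(a)=0$, contrary to the choice of $m_n$. So $\Upsilon$ changes sign at $\rho_0^*$, and for nearby $\rho_0$,
\[
|U-U^*|\le C|\Upsilon|(1+|\log\rho|).
\]

Fix $\rho_\sharp>0$ with $F_n(U^*)>0$ on $[0,\rho_\sharp]$, and let $\rho_0\neq\rho_0^*$ be close to $\rho_0^*$. On $[\rho_\sharp,\infty)$ we have $\beta>0$ and $U<A$. On $(0,c|\Upsilon|^{1/2}]$, with $c$ small, \eqref{ups} gives $|\beta-\Upsilon|\le|\Upsilon|/2$. On $[c|\Upsilon|^{1/2},\rho_\sharp]$, the function $U$ is uniformly close to $U^*$, so $U<A$ and $\beta'>0$ there. If $\Upsilon>0$, it follows that $\beta>0$ everywhere and $U\to+\infty$ as $\rho\to0$. This is type (O). If $\Upsilon<0$, then $\beta$ vanishes in the middle interval, which is type (T).
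\end{proof}

\begin{lemma}\label{allmass}
Every $m>0$ is essential in each of the following cases:
\begin{itemize}
\item[(a)] for some $A>t_*$ and $C\ge0$, we have $F(t)\le C(A-t)$ for all $t\le A$ close to $A$;
\item[(b)] $(h3)$ holds.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Lemma \ref{turn} gives an orbit that turns below $A$. If $u$ solves \eqref{bar}, then $w=A-u\ge0$ satisfies $\Delta w\le Cw$ near its zeros. By the strong maximum principle $w\equiv0$, which is absurd. So $A$ is a barrier, and Lemma \ref{parity} applies.

(b) By (a), we may assume that $F\ge0$ on $(t_*,\infty)$. Let $\rho_2$ be the radius of a turning orbit. By \eqref{radial}, it suffices to find arbitrarily large $A$ for which \eqref{bar} has no radially nonincreasing solution $U$. For such a solution, the first equation in \eqref{ode} gives
\[
\beta\le Y:=\frac m{2\pi}+\rho_2^2\sup_{[0,t_*]}|F| .
\]
So $\{U>A-1\}$ is a disc of radius at most $\rho_2e^{-(A-1)/Y}$. Let $A>t_*+1$. In this disc $G(U)\ge0$ and $e\le e(0)=G(A)$, so $U'^2\le2G(A)$. Therefore
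\[
1\le\rho_2\,e^{-(A-1)/Y}\sqrt{2G(A)} .
\]
By $(h3)$ with $\tau=2/Y$, this fails for arbitrarily large $A$.
\end{proof}

\begin{lemma}\label{threshold}
Suppose that $F>0$ on $(t_*,\infty)$, and that some profile has mass larger than $m$. Then $m$ is essential.
\end{lemma}

\begin{proof}
By Lemma \ref{structure}, centered profiles are radial and strictly decreasing, with height larger than $t_*$. For $a>t_*$, let $U_a$ be a radial solution with $U_a(0)=a$ and $U_a'(0)=0$, continued as long as it decreases.

We first check that $U_a$ is unique. As functions of $\tau=a-U$, the quantities $q=\rho^2$ and $\beta$ satisfy
\[
\dot q=2q/\beta,\qquad\dot\beta=qF/\beta,\qquad\text{with }\beta\sim2\tau\text{ and }qF\sim4\tau\text{ as }\tau\to0 .
\]
For two solutions, $v=\log(q_1/q_2)$ and $w=\log(\beta_1/\beta_2)$ tend to $0$ with $\tau$, and
\[
\tau\dot v=-(1+o(1))w,\qquad \tau\dot w=(1+o(1))(v-2w).
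\]
Thus $E=v^2-vw+w^2$ satisfies $\tau\dot E=-v^2+2vw-3w^2+o(E)\le0$ for small $\tau$. Since $E(0^+)=0$, the solutions agree for small $\tau$, and afterwards \eqref{level} applies.

By compactness and uniqueness, $U_a$ depends continuously on $a$, and is the limit of the corresponding solutions for $F_n$. So the set $\mathcal A$ of heights of profiles is open. The radius and the mass $\mm(a)$ are continuous on $\mathcal A$, and are locally uniform limits of those of $U_{n,a}$. For $a\in\mathcal A$, on the interval where $0\le U_a\le t_*$, we have $G(U_a)\le0$, so \eqref{ode} gives $\beta^2/2\ge Q\ge Q(\rho_0)$. That is,
\begin{equation}\label{flux}
2\pi\beta\ge\mm(a)\qquad\text{where }0\le U_a\le t_* .
\end{equation}

Take $a_2\in\mathcal A$ with $\mm(a_2)>m$, and let $(a_0,a_2]\subset\mathcal A$ be maximal. We claim that $\mm(a_1)<m$ for some $a_1\in(a_0,a_2)$. Suppose instead that $\mm\ge m$ on $(a_0,a_2]$.

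If $a_0>t_*$, then $U_{a_0}$ reaches the level $t_*$ with $\beta>0$, because $\beta$ increases above that level. By \eqref{flux} and continuous dependence, it continues to the level $0$ with $2\pi\beta\ge m$. So $a_0\in\mathcal A$, a contradiction.

If $a_0=t_*$, consider $\widetilde F=F(t_*+\cdot)\chi_{(0,\infty)}$ and $A=a_2-t_*$. A radially nonincreasing solution of \eqref{bar} for $\widetilde F$ has $U'^2\le2G(a_2)$. So the area of $\{A/2<U<A\}$ is bounded below. As $\widetilde F>0$ on $(0,\infty)$, its mass is at least some $c_0>0$ that does not depend on $\rho_0$. Let $0<m'<\min\{m,c_0\}$. Then $A$ is a barrier for $(m',\rho_2)$ for every $\rho_2$. Lemmas \ref{turn} and \ref{parity} give an $\widetilde F$-profile of mass $m'$ and height $a-t_*$, with $a\in(t_*,a_2)$. Where it is positive, it equals $U_a-t_*$. Now \eqref{flux} gives $\mm(a)\le m'<m$, again a contradiction. This proves the claim.

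Choose $\rho_1,\rho_2$ so that the radii of the $U_a$, $a\in[a_1,a_2]$, lie in $(\rho_1,\rho_2)$. For large $n$ we have $\mm_n(a_1)<m_n<\mm_n(a_2)$. Since $m_n$ is a regular value, it is attained an odd number of times in $[a_1,a_2]$. Lemma \ref{window} completes the proof.
\end{proof}

\subsection{Asymptotic behavior}
We return to vortex rings and use the variables \eqref{scale}. The first lemma rests on a virial identity of the classical type used in \cite{Sa}.

\begin{lemma}\label{speed}
Consider a ring with circulation $\kappa$, for any pair satisfying $(h1)$. Suppose that $|\omega|\le C_0$, that the rescaled core $\Omega_y$ lies in $D_{C_0}$, and that $1/C_0\le R\le C_0$. Then, for small $\ep$,
\begin{equation}\label{V}
V=\frac{\kappa L}{4\pi R}-\frac{1+O(\ep)}{\kappa R^3}\int_{\Omega_y}H(u)^2\,dy+O(1).
\end{equation}
If $V\ge0$, then $\Omega=\{\psi>0\}$ and
\begin{equation}\label{mu}
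\mu=\frac{\kappa RL}{2\pi}-\frac{VR^2}2+O(1).
\end{equation}
All constants depend only on $C_0$ and $\kappa$.
\end{lemma}

\begin{proof}
The kernel $K$ is symmetric and homogeneous of degree one. Therefore
\[
\int\zeta\,x\cdot\nabla\psi\,d\nu=\frac12\int\zeta\K\zeta\,d\nu-V\int r^2\zeta\,d\nu .
\]
The left side equals $\ep^{-2}\int_\Omega\big(-r\,x\cdot\nabla B(\psi)+\frac1{2r}x\cdot\nabla H(\psi)^2\big)drdz$. The functions $B(\psi)\chi_\Omega$ and $H(\psi)^2\chi_\Omega$ are Lipschitz, and $\operatorname{div}(rx)=3r$, $\operatorname{div}(x/r)=1/r$. Integrating by parts and rescaling, we obtain
\begin{equation}\label{virial}
V\int r\omega\,dy=\frac12\int\frac\omega r\,\N_\ep\omega\,dy+\int_{\Omega_y}\frac{3G_r(u)-H(u)^2}r\,dy .
\end{equation}
From $\int\omega/r=\kappa$ we get $\int\omega=\kappa R+O(\ep)$ and $\int r\omega=\kappa R^2+O(\ep)$. By Lemma \ref{kernel},
\begin{equation}\label{energy}
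\frac12\int\frac\omega r\,\N_\ep\omega=\frac{\kappa^2R}{4\pi}\Big(\log\frac{8R}\ep-2\Big)+\frac1{2R}\int\omega\,\N\omega+O(\ep L).
\end{equation}
Since $\partial_2u=\partial_2\N_\ep\omega$ is bounded, an integration by parts in $y_2$ gives
\[
\int_{\Omega_y}\frac{G_r(u)}r\,dy=-\int\frac\omega r\,y_2\,\partial_2u\,dy=O(1).
\]
This proves \eqref{V}.

If $V\ge0$, then \eqref{V} gives $V=O(L)$. Evaluating $\psi$ at a point of $\partial\Omega$ and using Lemma \ref{kernel}, we get \eqref{mu}. By \eqref{V} again, $\mu\ge3\kappa RL/(8\pi)-C>0$. Outside $\overline\Omega$ we have $\mathcal L\psi=0$. Moreover $\psi=0$ on $\partial\Omega$, and $\limsup\psi\le-\mu$ at the axis and at infinity. By the maximum principle, $\psi\le0$ outside $\Omega$.
\end{proof}

\begin{lemma}\label{limit}
Fix a pair satisfying $(h1)$, and let $\kappa,W>0$ and $r_*=\kappa/(4\pi W)$. Every thin sequence of rings with circulation $\kappa$ and speed $WL$ satisfies the estimates for $R^\ep$ and $\mu^\ep$ in Theorem \ref{thm1}(ii), and the conclusion of Theorem \ref{thm1}(iii).
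\end{lemma}

\begin{proof}
Take $R=R^\ep$ in \eqref{scale}. By Lemma \ref{kernel}, $u^\ep=\N\omega^\ep+c^\ep+O(\ep L)$ in $C^1$ on every fixed disc. The constants $c^\ep$ are bounded, because $u^\ep$ vanishes on the boundary of the core. So $H(u^\ep)$ is bounded in the core, and \eqref{V} gives $R^\ep=r_*+O(1/L)$. The estimate for $\mu^\ep$ then follows from \eqref{mu}.

Along a subsequence, $\omega^\ep\to\omega$ weakly-star in $L^\infty$, and $u^\ep\to U=\N\omega+c$ in $C^1_{\rm loc}$. Also $\int\omega=\kappa r_*=m$. Since the core is $\{u^\ep>0\}$, we have $\omega=F(U)$ a.e.\ on $\{U\ne0\}$. On $\{U=0\}$ both sides vanish a.e. So $U$ is a profile of mass $m$. By Lemma \ref{structure},
\[
\int\omega\,\N\omega=\int_{\{U>0\}}|\nabla U|^2-\frac{m^2}{2\pi}\log\rho_0 .
\]
Insert this, \eqref{poh} and \eqref{energy} into \eqref{virial}, and divide by $\kappa R^2$. The result is \eqref{KS}.
\end{proof}

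We now pass from profiles to rings. Recall the pairs \eqref{sigma}; the given pair corresponds to $\sigma=1$.

\begin{lemma}\label{cont}
Suppose that $m=\kappa r_*$ is essential for $F=F_{r_*}$, with corresponding $D$ and $\OO$. There is $\delta>0$ with the following property. Let $(R_s,\sigma_s)$, $0\le s\le1$, be a continuous path with $\sigma_s\ge0$ and
\[
(1+\sigma_s)(|R_s-r_*|+\ep)<\delta .
\]
Then there is a connected set $\mathcal C\subset\OO\times[0,1]$ that meets both $s=0$ and $s=1$. Each $(u,s)\in\mathcal C$ is the rescaled stream function of a ring for $(B_{\sigma_s},H_{\sigma_s})$, with $R=R_s$, circulation $\kappa$ and rescaled core $\{u>0\}\subset D$. The speed is continuous on $\mathcal C$. These rings satisfy the assumptions of Lemma \ref{speed} with a uniform $C_0$.
\end{lemma}

\begin{proof}
Write $(R,\sigma)=(R_s,\sigma_s)$. For $u\in\overline\OO$, the vorticity associated with $(B_\sigma,H_\sigma)$ is
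\[
\omega=\big(F_r(u)+(\sigma-1)(1-r^2/r_*^2)f(u)\big)\chi_D=F(u)\chi_D+O(\delta).
\]
Let $p=(r^2-R^2)/(2\ep R)=y_1+\ep y_1^2/(2R)$ and $\mathcal P_\ep h=h(0)+\partial_1h(0)p$. Define
\[
T_{\ep,s}u=\N_\ep\omega+\mathcal P_\ep(u-\N_\ep\omega)+R\Big(\int\frac\omega r-\kappa\Big)+p\int y_1'\,\omega(y')\,dy' .
\]
By \eqref{eta} and elliptic regularity, this map is continuous and compact from $\overline\OO\times[0,1]$ to $X$. The operator $I-\mathcal P_\ep$ annihilates constants. So Lemma \ref{kernel} gives
\[
\|T_{\ep,s}u-Tu\|_X\le C(\delta+\ep L)\qquad\text{on }\overline\OO .
\]
Since $T$ is compact, $\|u-Tu\|_X$ has a positive lower bound on $\partial\OO$. For small $\delta$, it follows that $T_{\ep,s}$ has no fixed point on $\partial\OO$ and that $\deg(I-T_{\ep,s},\OO,0)$ is odd. The Leray--Schauder continuation theorem \cite{LS} gives a connected set $\mathcal C$ of fixed points joining $s=0$ to $s=1$.

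As in \eqref{fixed}, a fixed point satisfies $\int\omega/r=\kappa$ and $u=\N_\ep\omega-c-bp$, where $b$ and $c$ depend continuously on $(u,s)$. Put $V=b/(\ep R)$ and $\mu=c-VR^2/2$. Then $\psi=\K\zeta-Vr^2/2-\mu$ agrees with $u$ on $D$, and the conditions of Definition \ref{ring} hold.
\end{proof}

We can now prove the three theorems.

\begin{proof}[Proof of Theorem \ref{thm1}]
If a thin sequence exists, Lemma \ref{limit} gives a profile, and \eqref{poh} gives $(h2)$.

Conversely, assume $(h2)$. By Lemma \ref{allmass}, $\kappa r_*$ is essential. Apply Lemma \ref{cont} with $\sigma_s=1$ and $R_s=r_*+(2s-1)L^{-1/2}$. By \eqref{V},
\[
V-WL=\frac{\kappa L}{4\pi}\Big(\frac1{R_s}-\frac1{r_*}\Big)+O(1)\qquad\text{on }\mathcal C .
\]
For small $\ep$ this is positive at $s=0$ and negative at $s=1$. Hence $V=WL$ at some point of $\mathcal C$. Properties (i)--(iii) follow from $u\in\OO$, \eqref{eta}, and Lemmas \ref{speed} and \ref{limit}. Property (iv) holds because $r^{-2}\K\zeta$ is the Newtonian potential in $\R^5$ of a bounded function with compact support away from the axis.

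For (v) we use moving planes \cite{GNN}. Let $x^\lambda=(r,2\lambda-z)$, $\psi^\lambda(x)=\psi(x^\lambda)$ and $\zeta^\lambda(x)=\zeta(x^\lambda)$. In $\{z>\lambda\}$,
\begin{equation}\label{mp}
\psi^\lambda(x)-\psi(x)=\int_{\{z'>\lambda\}}\big(K(x,x')-K(x^\lambda,x')\big)(\zeta^\lambda-\zeta)(x')\,d\nu(x'),
\end{equation}
and the kernel is positive. Let $\Lambda$ be the set of $\lambda>0$ for which $\psi^\lambda\ge\psi$ in $\{z>\lambda\}$. It is closed in $(0,\infty)$. Since $\zeta\ge0$, it contains all large $\lambda$.

If $\lambda\in\Lambda$, then $\zeta^\lambda\ge\zeta$ in $\{z>\lambda\}$ by monotonicity. These two functions are not equal a.e., because $\zeta$ is even, nonzero and compactly supported. By \eqref{mp} and Hopf's lemma, $\psi^\lambda>\psi$ in $\{z>\lambda\}$ and $\partial_z\psi<0$ on $\{z=\lambda\}$. For $\lambda'$ close to $\lambda$, compactness of $\overline\Omega$ then gives $\psi^{\lambda'}\ge\psi$ on $\overline\Omega\cap\{z>\lambda'\}$. So $\zeta^{\lambda'}\ge\zeta$ in $\{z>\lambda'\}$, and $\lambda'\in\Lambda$ by \eqref{mp}. Thus $\Lambda=(0,\infty)$, which proves (v).
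\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Part (ii) follows from Lemma \ref{limit}. Under the assumption of (i) or (iii), condition $(h2)$ holds. Suppose first that $F(A)\le0$ for some $A>t_*$. Then Lemma \ref{allmass}(a) applies; when $F(A)=0$ we use the assumption on the zeros. So every mass is essential, and $M=\infty$. This proves (iii). Otherwise $F>0$ on $(t_*,\infty)$, and every $m<M$ is essential by Lemma \ref{threshold}. In both cases (i) follows from the preceding proof, which used only that $\kappa r_*$ is essential.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By Lemma \ref{allmass}, $\kappa r_*$ is essential. Each $u\in\overline\OO$ passes through $(0,\eta)$ along every ray, with bounded slope and away from the origin. So the assumption on $H$ gives $c\le\int_DH(u)^2\le C$ on $\overline\OO$. Apply Lemma \ref{cont} with $R_s=r_*$ and $\sigma_s=sC_1\Theta_\ep$, where $C_1$ is a large constant. This is allowed because $\ep\Theta_\ep\to0$. By \eqref{V},
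\[
V-V_\ep=\Theta_\ep-\frac{1+O(\ep)}{\kappa r_*^3}\,\sigma_s\int_DH(u)^2\,dy+O(1)\qquad\text{on }\mathcal C .
\]
This is positive at $s=0$ and negative at $s=1$. At a point where it vanishes, $\sigma_s$ is comparable to $\Theta_\ep$. This proves the first assertion.

The upper bound for $V$ is immediate from \eqref{V}, and it excludes $W>\kappa/(4\pi r_*)$. The case of equality is covered by Theorem \ref{thm1}, and every smaller $W$ by the choice $V_\ep=WL$.
\end{proof}

Finally, we show that for a merely continuous $F$ the planar problem alone does not decide existence.

\begin{proposition}\label{example}
Let $r_*=1$, $H(t)=t_+$, and $g(t)=F(t)-t$ with $F(t)=|t-1|^{1/2}e^t$ for $t>0$. Then there are profiles of every mass. However, if $\kappa$ is large, there is no thin sequence of rings with circulation $\kappa$ and speed $\kappa L/(4\pi)$.
\end{proposition}

\begin{proof}
By Lemma \ref{allmass}, the function $F\chi_{(0,1)}$ has profiles of every mass. They are at most $1$ by the maximum principle, so they are also profiles for $F$.

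We shall use the following fact. If $\Delta w\ge w^{1/2}$ on $\{w>0\}\cap D_\ell(y^0)$ and $w\le\ell^4/256$ on $\partial D_\ell(y^0)$, then $w(y^0)\le0$. It follows by comparison with $b=|y-y^0|^4/256$, which solves $\Delta b=b^{1/2}$.

Suppose that a thin sequence exists, and let $U$ be a limiting profile, of mass $m=\kappa$. We center all discs at the center of $U$. By \eqref{radial}, $U$ is radially nonincreasing. The fact above, with $w=1-U$ and $\ell=4$, gives $U\ge1$ in $D_{\rho_0-4}$ when $\rho_0>4$. If $\max U>1$, then $U>1$ in this disc and $-\Delta(U-1)\ge U-1$ there. Comparison with the first Dirichlet eigenvalue gives $\rho_0\le7$. Since $G\le G(1)+F$, identity \eqref{poh} then yields $m^2\le8\pi(49\pi G(1)+m)$.

Hence, for large $m$, we have $U\le1$. Then $m\le e\pi\rho_0^2$, so $\rho_0$ is large and $U=1$ on $\overline D_2$. Also $\int_{\{U>0\}}|\nabla U|^2=\int UF(U)\le m$. Now \eqref{KS} shows that $L(R^\ep-1)$ has a negative limit. Thus $1-r^2\ge c/L$ throughout the core. The function $w=u^\ep-1$ tends to $0$ in $C^1(\overline D_2)$, and for small $\ep$ it satisfies
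\[
-\Delta w=r^2F(u^\ep)+(1-r^2)u^\ep-\frac\ep r\,\partial_1u^\ep>|w|^{1/2}\qquad\text{in }D_2 .
\]
The fact above, applied to $-w$ with $\ell=1$, gives $w\ge0$ in $D_1$. Let $(\lambda_1,\varphi)$ be the first Dirichlet eigenpair of $D_1$, with $\varphi>0$. Then
\[
\lambda_1\int_{D_1}w\varphi\ge-\int_{D_1}\varphi\,\Delta w>\int_{D_1}w^{1/2}\varphi .
\]
This is impossible once $w\le\lambda_1^{-2}$.
\end{proof}

\section{Appendix}

Here we prove Lemma \ref{structure}. The argument adapts Brock's method to solutions with logarithmic growth; for related adaptations see \cite{DER,FWZ}.

Let $v\ge0$ be Lipschitz with compact support. Its continuous Steiner symmetrization $v^\tau$, $\tau\ge0$, in the direction $\mathbf e_1$ is obtained by transforming the sets $\{v>t\}$ along each line parallel to $\mathbf e_1$. We use the following results of Brock \cite{Br1,Br2}.
\begin{itemize}
\item[(S1)] On each line, the transformation preserves measure and inclusion. An interval with midpoint $c$ is translated so that its midpoint becomes $e^{-\tau}c$. Finitely many disjoint intervals move independently until two of them meet.
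\item[(S2)] The function $v^\tau$ is Lipschitz and equimeasurable with $v$, and $\int|\nabla v^\tau|^2\le\int|\nabla v|^2$. Symmetrization commutes with the truncations $(v-t)_+$ and $\min\{v,t\}$.
\item[(S3)] (\cite[Theorems 6.1 and 6.2]{Br2}) Suppose that $v$ is $C^1$ in $\mathcal U=\{0<v<\sup v\}$, and that $\int|\nabla v|^2-\int|\nabla v^\tau|^2=o(\tau)$ as $\tau\to0$ in every direction. Then $\mathcal U\cap\{\nabla v\ne0\}$ is a countable disjoint union of open annuli $\{\rho'<|y-y^0|<\rho''\}$, with $\rho'\ge0$. In each annulus, $v$ is a decreasing function of $|y-y^0|$. In the inner disc, $v$ is at least its value on the inner circle.
\end{itemize}
If the support of $v$ lies in $D_\ell$, then (S1) implies
\begin{equation}\label{point}
|v^\tau(y)-v(y)|\le\max_{|s|\le2\ell\tau}|v(y+s\mathbf e_1)-v(y)| .
\end{equation}
Indeed, let $J$ be the segment on the right side. If $\{v>t\}$ contains $J$, compare it with $J$. If it is disjoint from $J$, compare it with the at most two intervals that remain when $J$ is removed from the chord of $D_\ell$. Each of these intervals moves by at most $\ell\tau$.

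\begin{proof}[Proof of Lemma \ref{structure}]
At infinity, $u=-\frac m{2\pi}\log|y|+c+O(1/|y|)$, and this expansion can be differentiated twice. So for large $k$ the set $\Omega_k=\{u>-k\}$ is smooth and convex. Its boundary lies within a bounded distance of a circle $\partial D_{\ell_k}$, where $\ell_k\to\infty$. Consequently the midpoint of every chord of $\Omega_k$ parallel to $\mathbf e_1$ satisfies $|y_1|\le C\ell_k^{1/2}$.

Let $v=v_k=(u+k)_+$ and $d_k(\tau)=\int|\nabla v|^2-\int|\nabla v^\tau|^2$. By convexity and Green's formula,
\begin{equation}\label{dk}
\begin{split}
d_k(\tau)&\le-2\int_{\Omega_k}\nabla u\cdot\nabla(v^\tau-v)\\
&=-2\int F(u)(v^\tau-v)+2\int_{\partial\Omega_k}|\nabla u|\,v^\tau .
\end{split}
\end{equation}
By \eqref{point}, the quotient
\[
\tau^{-1}\big[G(v^\tau-k)-G(v-k)-F(u)(v^\tau-v)\big]
\]
is bounded and supported in a fixed disc. It tends to zero wherever $u\neq0$ or $\nabla u=0$, hence almost everywhere. Since $v^\tau$ and $v$ are equimeasurable, dominated convergence shows that the first term on the last line of \eqref{dk} is $o(\tau)$.

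For $0<s<1$, the chords of $\{v>s\}=\Omega_{k-s}$ move by at most $C\ell_k^{1/2}\tau$. Near $\partial\Omega_k$ we have $|\nabla u|\le C/\ell_k$. So $v^\tau\le C\ell_k^{-1/2}\tau$ on $\partial\Omega_k$ for small $\tau$. As $\int_{\partial\Omega_k}|\nabla u|=m$, we obtain
\[
\limsup_{\tau\to0}d_k(\tau)/\tau\le C\ell_k^{-1/2}.
\]
For $j<k$, write $v_k=v_j+\min\{v_k,k-j\}$. The Dirichlet integral splits accordingly, so (S2) gives $0\le d_j(\tau)\le d_k(\tau)$. Letting $k\to\infty$, we get $d_j(\tau)=o(\tau)$. The direction was arbitrary, so (S3) applies to every $v_j$.

For large $j_0<j$, the set $\{-j<u<-j_0\}$ is connected and has no critical points. It therefore lies in a single annulus, whose center we take as the origin. Let $\rho_-$ be its inner radius. Since $j$ is arbitrary, $u=U(|y|)$ with $U'<0$ for $|y|>\rho_-$. The inner circle meets none of the annuli, so $U'(\rho_-)=0$. By (S3), $u\ge U(\rho_-)$ in $D_{\rho_-}$. As long as $U\le0$ we have $-\rho U'=m/(2\pi)$. This gives $\rho_0>\rho_-$ and the formula for $U$ on $[\rho_0,\infty)$.

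Finally, suppose that $\rho_->0$. The first equation in \eqref{ode} gives $F(U(\rho_-))\ge0$. If this number were positive, $u$ would be strictly superharmonic near the inner circle. Hopf's lemma in $D_{\rho_-}$ would then contradict $U'(\rho_-)=0$.
\end{proof}

\end{document}
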